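\documentclass[10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\db}{\bar\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rra}{\rightrightarrows}
\newcommand{\isoto}{\overset{\simeq}{\longrightarrow}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Dom}{Dom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
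\newtheorem*{theorema}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Quantization commutes with reduction for arbitrary Lie algebroids and Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that K\"ahler quantization commutes with reduction for Hamiltonian actions of arbitrary Lie algebroids and Lie groupoids. This removes the hypotheses of regularity, properness, integrability, freeness, transversality and constant rank from a theorem of Bos. The quotients that occur can be singular and non-Hausdorff. On each fiber we obtain a canonical isomorphism in every cohomological degree. The fiber may be non-compact, and even incomplete, if its momentum map is proper and has a zero. For compact fibers the isomorphisms in degree zero identify the modules of continuous sections, although the dimensions may jump. They identify the smooth sections as soon as each zero level contains one point with discrete stabilizer.

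\medskip
\noindent\textsc{\footnotesize Keywords: Lie algebroid, Lie groupoid, geometric quantization, singular reduction, Dolbeault cohomology.}

\medskip
\noindent{\small\textit{2020 Mathematics Subject Classification}. Primary: 53D50, 53D20, 22A22. Secondary: 58H05, 32W05.}
\end{abstract}

\tableofcontents

\section*{Introduction}
This paper sets out to prove a ``quantization commutes with reduction'' theorem for Lie algebroids and Lie groupoids that puts no condition on the algebroid or the groupoid.

Let a compact group act on a compact prequantized K\"ahler manifold. Guillemin and Sternberg \cite{GS} showed that the invariant holomorphic sections are the holomorphic sections on the Marsden-Weinstein quotient, when the group acts freely on the zero level. Bos \cite[\S3.3]{Bos} extended this to a Lie groupoid $G\rra M$ acting on a bundle $J:S\to M$ of compact K\"ahler manifolds. He assumes that $G$ is regular and proper, that the momentum map is transverse to the zero section and meets it over every point, that the isotropy groups act freely on the zero level, and that the quantum spaces form vector bundles. His proof applies the theorem for compact groups to each fiber $S_m$.

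Two difficulties appear when these assumptions are dropped. First, the isotropy Lie algebra $\fg_m$ may generate a non-closed group of symmetries, such as an irrational line in a torus. Its zero level $Z_m$ is then in general larger than that of the closure, and the quotient $Y_m$ of $Z_m$ is neither Hausdorff nor a complex space. Second, the isotropy algebra, the closure of the group it generates, the zero level and the dimension of the quantum space can all jump with $m$.

The paper is organized as follows. In Section 1 we describe the actions and define a sheaf $\cL^0_m$ of holomorphic sections on $Y_m$. At a regular level its cohomology is the basic Dolbeault cohomology of $Z_m$.

Section 2 deals with the first difficulty. Its result is (cf.\ Theorem \ref{fiber})
\begin{theorema}
Let any Lie algebroid act in a Hamiltonian fashion on a family of K\"ahler manifolds with prequantum line bundle $L$. Suppose that $S_m$ is compact, or that the momentum map $S_m\to\fg_m^*$ is proper and has a zero. Then restriction gives an isomorphism of finite-dimensional spaces
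\[H^q\bigl(\Omega^{0,*}(S_m,L)^{\fg_m},\db\bigr)\isoto H^q(Y_m,\cL^0_m)\qquad\text{for every }q\geq0.\]
\end{theorema}

Section 3 deals with the second difficulty. Summarizing Theorems \ref{cont} and \ref{smooth} and Corollary \ref{groupoid}, we prove
\begin{theorema}
If the fibers are compact, then the isomorphisms in degree zero identify the continuous sections on the two sides, in the sense of Definition \ref{modules}. If each $Z_m$ contains a point where $\fg_m$ acts locally freely, then they identify the sections of class $C^r$, for $0\leq r\leq\infty$. For the action of any Lie groupoid, the same holds for the quotients by the isotropy groupoid and by the whole groupoid.
\end{theorema}

As far as we know, the first theorem is new even when $M$ is a point. The closest results are the following.
\begin{itemize}
\item For a compact group and a compact manifold it is Teleman's theorem \cite{Te}. See also Sjamaar \cite{Sj} for degree zero, and Braverman \cite{Br1} and Zhang \cite{Zh1} for analytic approaches.
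\item Lin, Loizides, Sjamaar and Song \cite{LLSS} allow non-closed groups. They work with transversely symplectic Riemannian foliations, assume that zero is a regular value, and obtain an equality of indices. In the K\"ahler case we allow singular levels and obtain an isomorphism in each degree.
\item For a compact group and a proper momentum map, the statement about indices is due to Ma and Zhang \cite{MZ}. Individual cohomology groups of non-compact manifolds were treated by Wu \cite{Wu} for tori and by Braverman \cite{Br3} for compact groups. The latter uses a complete metric and a regularized cohomology, which is defined in \cite{Br2} when the squared norm of the momentum map has a compact critical set. We use ordinary invariant Dolbeault cohomology and need neither assumption.
\end{itemize}
For families, the earlier results known to us are \cite{Bos} and Zhang's index theorem \cite{Zh2} for a fixed compact group. In another direction, which we do not pursue, Hsiao, Huang, Ma and Marinescu \cite{HHMM} weaken the positivity of $L$, in degree zero and for a compact group acting freely on the zero level.

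Several of our tools are borrowed. Deforming $\db$ by the squared norm of the momentum map is the method of Tian and Zhang \cite{TZ}, and rescaling the deformation at infinity is used in \cite{Br2}. The comparison of two deformed Laplacians goes back to Witten \cite{Wi}, and the use of increasing weights to H\"ormander \cite[\S3.4]{Ho1}. These fit together because of an explicit inequality, Proposition \ref{convex}, that holds for all convex weights at once and requires no study of critical points. The key to the second theorem is a maximum principle, Lemma \ref{max}. It shows that the holomorphic section attached to an invariant section does not depend on the group used to reduce.

\section{Hamiltonian actions and their quotients}
\subsection{Actions on families of K\"ahler manifolds.}
We begin by phrasing the setting of \cite{Bos} in a way that makes sense for non-regular algebroids.

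Let $J:S\to M$ be a surjective submersion with connected fibers $S_m$. Suppose the fibers carry K\"ahler structures $(j,\omega)$. Suppose $L\to S$ is a Hermitian line bundle with a Hermitian connection $\nabla$ along the fibers such that $\nabla^2=2\pi i\,\omega$. All these data are smooth on $S$. We use the signs of \cite{Bos}: the metric is $\omega(j\cdot,\cdot)$, and a section $s$ is holomorphic if $\nabla_{jv}s=i\nabla_vs$.

\begin{definition}\label{action}
A \textbf{(prequantized) Hamiltonian action} of a Lie algebroid $(\cA\to M,\rho)$ consists of an action $\alpha$ of $\cA$ on $J$ and a Hermitian representation $\pi$ of $\cA\ltimes J$ on $L$, such that
\[[\alpha(\xi),jv]=j[\alpha(\xi),v],\qquad[\pi(\xi),\nabla_v]=\nabla_{[\alpha(\xi),v]}\]
for all $\xi\in\Gamma^\infty(\cA)$ and all vertical vector fields $v$. A Hamiltonian action of a Lie groupoid is a smooth action on $S$, with a unitary lift to $L$, that preserves $j$ and $\nabla$.
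\end{definition}
The actions quantized in \cite[\S\S2.3, 3.1]{Bos} are of this kind. Extend $\nabla$ to a Hermitian connection on $S$. Then Kostant's formula
\begin{equation}\label{kostant}
\pi(\xi)=\nabla_{\alpha(\xi)}-2\pi i\,\mu^\xi,\qquad\mu^\xi=\la\tilde\mu,J^*\xi\ra,
\end{equation}
defines a smooth section $\tilde\mu$ of $J^*\cA^*$. The isotropy Lie algebra $\fg_m:=\ker\rho_m$ acts on $L|_{S_m}$. The restriction $\mu_m:S_m\to\fg_m^*$ of $\tilde\mu$ does not depend on the extension of $\nabla$, and is called the \textbf{internal momentum map}. For $\xi,\eta\in\fg_m$, Definition \ref{action} gives on $S_m$
\begin{equation}\label{moment}
d\mu^\xi=-\iota_{\alpha(\xi)}\omega,\qquad\grad\mu^\xi=j\alpha(\xi),\qquad\alpha(\xi)\mu^\eta=\mu^{[\xi,\eta]}.
\end{equation}
We write $Z_m:=\mu_m^{-1}(0)$.

\begin{definition}
A fiber $S_m$ is \textbf{admissible} if it is compact, or if $\mu_m$ is proper and $Z_m\neq\emptyset$.
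\end{definition}

\subsection{The closure of the isotropy action.}\label{closuresec}
Here we attach a compact group to an admissible fiber. Until the end of Section 2 we fix such a fiber $X=S_m$, of complex dimension $d$, and often drop the index $m$.

Let $P\to X$ be the unit circle bundle of $L$. Its connection form $\theta$ and the metric of $X$ determine a Riemannian metric on $P$. Let $\Aut(X)$ be the group of unitary automorphisms of $L|_X$ that preserve $\nabla$ and $j$. It is the centralizer of the circle in $\Isom(P)$. Hence it is a Lie group acting properly on $X$, and it is compact if $X$ is.

For a closed subgroup $K\subset\Aut(X)$, formula \eqref{kostant} defines an equivariant momentum map $\mu_K:X\to\fk^*$. We put $Z(K):=\mu_K^{-1}(0)$. If $K'\subset K$, then $\mu_{K'}$ is the restriction of $\mu_K$ to $\fk'$, so $Z(K)\subset Z(K')$.

\begin{lemma}\label{closure}
The action of $\fg$ generates a connected Lie subgroup $H\subset\Aut(X)$ with compact closure $K$. The set $Z$ is $K$-invariant, and the $K$-orbits in $Z$ are totally real.
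\end{lemma}
\begin{proof}
By \eqref{moment}, $\mu$ satisfies a linear differential equation along each trajectory of $\alpha(\xi)$. Since $\mu$ is proper, $\alpha(\xi)$ is complete. So $H$ exists, and it preserves $Z$. Its closure $K$ preserves a non-empty compact set, namely $Z$ or $X$, and is therefore compact.

The Lie algebra $\fh$ of $H$ is stable under $\Ad(H)$, hence under $\Ad(K)$. Choose an invariant inner product on $\fk$ and put $\fz=\fh^\perp$. Then $[\fh,\fz]\subset\fh\cap\fz=0$. So $H$ acts trivially on $\fz$, and so does $K$. For $z\in Z$ the vector $\mu_K(z)$ lies in $\fz^*$ and is thus fixed by $K$. Hence $\mu_K$ is constant on $Kz$. This orbit is therefore isotropic, and in particular totally real.
\end{proof}

The map $\mu$ vanishes on the kernel of $\fg\to\fh$, so we may regard it as the $\fh^*$-component of $\mu_K$. The function
\[f:=|\mu|^2\]
is proper and $K$-invariant. The sets $\{f<c\}$, $c>0$, form a basis of neighborhoods of $Z$. An open set, or a continuous section or form on such a set, is $H$-invariant if and only if it is $K$-invariant. We then simply call it \textbf{invariant}. Note that $Z$ is in general strictly larger than $Z(K)$.

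\subsection{Quantization of the internal quotient.}
Next we define the two spaces to be compared, and express the second one through forms near $Z$.

\begin{definition}
The \textbf{internal quantum reduction} in degree $q$ is
\[Q^q(S_m)^{\fg_m}:=H^q\bigl(\Omega^{0,*}(S_m,L)^{\fg_m},\db\bigr).\]
The \textbf{internal Marsden-Weinstein quotient} is the topological space $Y_m:=H_m\backslash Z_m$. For an invariant open set $V\subset Z_m$, let $\cL^0_m(H_m\backslash V)$ consist of the sections $\sigma$ of $L|_V$ with the following property: each point of $V$ has an invariant open neighborhood $U\subset S_m$ carrying an invariant holomorphic section that equals $\sigma$ on $U\cap V$. The \textbf{quantization} of $Y_m$ is the sheaf cohomology
\[Q^q(Y_m):=H^q(Y_m,\cL^0_m).\]
\end{definition}

\begin{remark}
If $q=0$, or by Hodge theory if $S_m$ is compact, $Q^q(S_m)^{\fg_m}$ is the invariant part of $H^q(S_m,L)$. If $H$ is compact, $\cL^0$ is the usual sheaf on a singular K\"ahler quotient (cf.\ \cite{HL,Sj}). Regular levels are discussed in Proposition \ref{regular}.
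\end{remark}

\begin{lemma}\label{germ}
Let $s$ be an invariant holomorphic section on an invariant neighborhood $U$ of $z\in Z$. If $s$ vanishes on $U\cap Z$, then it vanishes near $Kz$.
\end{lemma}
\begin{proof}
We use the \L ojasiewicz argument explained in \cite{Le}. By the local normal form for Hamiltonian actions of compact groups, $\mu_K$ is real analytic in suitable coordinates at $z$. Hence so is $f$. On a compact ball $B\subset U$ around $z$ we thus have $f^\gamma\leq C|\grad f|$ for some $0<\gamma<1$. A trajectory of $-\grad f$ starting at $x$ has length at most $Cf(x)^{1-\gamma}/(1-\gamma)$ as long as it stays in $B$. For $x$ near $z$ it therefore never leaves $B$, and it converges to a point of $Z\cap B$.

Let $\xi_a$ be an orthonormal basis of $\fh$, and write $\mu_a=\mu^{\xi_a}$. Then $\grad f=2\sum\mu_a\,j\alpha(\xi_a)$, and \eqref{kostant} gives $\nabla_{\grad f}s=-4\pi fs$. So $|s|$ does not decrease along the trajectory. It vanishes at the limit, hence $s(x)=0$.
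\end{proof}

\begin{lemma}\label{limit}
There is a canonical isomorphism
\[Q^q(Y)\simeq\varinjlim_{c\to0}H^q\bigl(\Omega^{0,*}(\{f<c\},L)^K,\db\bigr).\]
\end{lemma}
\begin{proof}
The space $Y$ has the same lattice of open sets as the compact Hausdorff space $K\backslash Z$, and so the same sheaf cohomology. Consider on $K\backslash X$ the sheaves of invariant smooth $L$-valued $(0,q)$-forms, and restrict them, as sheaves, to the closed subset $K\backslash Z$. The restrictions are soft, and their global sections are the germs along $Z$ of invariant forms.

It remains to see that they resolve $\cL^0$. The kernel of $\db$ in degree zero is $\cL^0$, by Lemma \ref{germ}. Small tubes around a compact totally real submanifold are Stein \cite{HW}, and by Lemma \ref{closure} this applies to each orbit $Kz\subset Z$. On such a tube a closed invariant form of positive degree has a primitive, which can be averaged over $K$.
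\end{proof}

\begin{proposition}\label{regular}
Suppose $\fg$ acts locally freely on $Z$, and let $\cP^0:=T^{0,1}X\cap T^\CC Z$. Then $Q^q(Y)$ is the basic Dolbeault cohomology of $Z$, that is, the cohomology of the invariant sections of $\Lambda^q(\cP^0)^*\otimes L$. In particular, $Q^0(Y)$ consists of the smooth invariant sections over $Z$ that are covariantly constant along $\cP^0$.
\end{proposition}
\begin{proof}
The $H$-orbits form a foliation $\cF$ of the manifold $Z$. They are totally real, so the fields $\alpha(\xi)$ and $j\alpha(\xi)$ span a holomorphic foliation $\cF^\CC$ near $Z$. By means of the operators $\pi(\xi)$, the bundle $L$ descends to the local leaf spaces of $\cF^\CC$. For a small ball $B\subset\fh$, the map $(z,\xi)\mapsto\exp(j\alpha(\xi))z$ identifies $Z\times B$ equivariantly with a tube around $Z$. There the leaves of $\cF^\CC$ are the products of the leaves of $\cF$ with $B$. Moreover, $\cP^0$ maps isomorphically onto the $(0,1)$-part of the normal bundle of $\cF^\CC$.

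So a basic form on an invariant open set $V\subset Z$ extends uniquely to a form on $V\times B$ that is locally pulled back from the leaf space of $\cF^\CC$. This extension is invariant and commutes with $\db$. Restriction to $\cP^0$ is a chain map and a left inverse. The complex of sheaves of basic forms is thus a direct summand of the resolution in Lemma \ref{limit}. The kernels in degree zero agree, because invariant holomorphic sections are constant along $\cF^\CC$. Hence it is also a soft resolution of $\cL^0$.
\end{proof}

\section{Quantization and reduction of a single fiber}
\subsection{An inequality for convex weights.}
This subsection contains the estimate on which Section 2 rests. Let $\vartheta$ be the formal adjoint of $\db$ on $X$. For a real function $\varphi$ put $\vartheta_\varphi=e^{2\varphi}\vartheta e^{-2\varphi}$. We write $\varepsilon(\beta)$ for exterior multiplication by $\beta$, and $[\cdot,\cdot]$ for the graded commutator.

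\begin{proposition}\label{convex}
Let $\chi$ be a smooth, convex, non-decreasing function on $[0,\infty)$, and let $\varphi=\chi(f)$. Every invariant $w\in\Omega^{0,q}(X,L)$ with compact support satisfies
\[\int_X\bigl(|\db w|^2+|\vartheta_\varphi w|^2\bigr)e^{-2\varphi}\ \geq\ \int_X\bigl(8\pi f\chi'(f)-2\pi d\bigr)|w|^2e^{-2\varphi}.\]
\end{proposition}
\begin{proof}
Let $D=D'+D''$ be the covariant exterior derivative, so that $D''=\db$. Put
\[u=e^{-\varphi}w,\qquad D''_\varphi=D''+\varepsilon(\db\varphi),\qquad D'_\varphi=D'+\varepsilon(\partial\varphi).\]
In unweighted norms, the left hand side of the inequality is $\|D''_\varphi u\|^2+\|D''^*_\varphi u\|^2$. We subtract the non-negative number $\|D'_\varphi u\|^2+\|D'^*_\varphi u\|^2$ and expand. The terms quadratic in $\varphi$ cancel, since $|\partial\varphi|=|\db\varphi|$. What remains is
\begin{equation}\label{difference}
\la(\Delta''-\Delta')u,u\ra+2\operatorname{Re}\la B_\varphi u,u\ra,\qquad
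B_\varphi:=[D'',\varepsilon(\db\varphi)^*]-[D',\varepsilon(\partial\varphi)^*].
\end{equation}
Here $\Delta'$ and $\Delta''$ are the Laplacians of $D'$ and $D''$. The Bochner-Kodaira-Nakano identity gives $\Delta''-\Delta'=2\pi(q-d)$ on $(0,q)$-forms.

We first compute $B_{\mu_a}$. Write $v=\alpha(\xi_a)$. Since $\grad\mu_a=jv$, we have $\varepsilon(\db\mu_a)^*=-i\,\iota_{v^{0,1}}$ and $\varepsilon(\partial\mu_a)^*=i\,\iota_{v^{1,0}}$. So $B_{\mu_a}$ is the part of $-i[D,\iota_v]$ that preserves the bidegree. By \eqref{kostant}, invariance of $u$ means that $[D,\iota_v]u=2\pi i\mu_au$. Hence
\[B_{\mu_a}u=2\pi\mu_au.\]

Now $\varphi=F(\mu)$, where $F(y)=\chi(|y|^2)$ is convex. Denote the partial derivatives of $F$, evaluated at $\mu$, by $F_a$ and $F_{ab}$. As $u$ has type $(0,q)$, we have $\varepsilon(\partial\mu_a)^*u=0$. The Leibniz rule therefore gives
\[B_\varphi u=\sum_aF_aB_{\mu_a}u+\sum_{a,b}F_{ab}\,\varepsilon(\db\mu_b)\varepsilon(\db\mu_a)^*u.\]
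The first sum is $4\pi f\chi'(f)u$. The second is a non-negative operator applied to $u$, by convexity. Inserting this in \eqref{difference} proves the inequality.
\end{proof}

\subsection{Weighted spaces of invariant forms.}
We now solve the $\db$-equation, with bounds that are uniform in a sequence of weights. To allow incomplete metrics we let the weight depend on the degree, as in \cite[Chapter IV]{Ho2}.

Choose invariant smooth functions $0\leq\eta_k\leq1$ with compact support, such that on each compact set $\eta_k=1$ for large $k$. Choose an invariant smooth function $\psi$ with $|d\eta_k|\leq e^\psi$ for all $k$. Fix $c>0$, and a smooth convex function $\kappa$ on $[0,\infty)$ that vanishes on $[0,c]$ and is positive beyond $c$. Since $f$ is proper, there is a smooth convex increasing function $\chi_0$ with
\begin{equation}\label{growth}
8\pi f\chi_0'(f)\geq2\pi d+4(3d+1)^2|d\psi|^2+2e^{2\psi}\qquad\text{on }\{f\geq c/2\}.
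\end{equation}
For $\nu=0,1,2,\ldots$ put $\varphi_\nu=(\chi_0+\nu\kappa)(f)$. Let $\cE^q_\nu$ be the Hilbert space of $K$-invariant $L$-valued $(0,q)$-forms with
\[\|w\|_\nu^2:=\int_X|w|^2e^{-2\varphi_\nu-2q\psi}<\infty,\]
and let $\cE_\nu^{-1}=0$. The norms decrease with $\nu$, and the weights do not depend on $\nu$ on $\{f\leq c\}$. By taking $\chi_0$ to grow faster, we can arrange that any given smooth invariant form lies in $\cE^q_0$.

On $q$-forms, the formal adjoint of $\db$ for these norms is
\[\delta_\nu=e^{-2\psi}\bigl(\vartheta_{\varphi_\nu}+2q\,\varepsilon(\db\psi)^*\bigr).\]
We give $\db$ and $\delta_\nu$ their maximal domains. By the choice of $\psi$ and dominated convergence, $[\db,\eta_k]w$ and $[\delta_\nu,\eta_k]w$ tend to zero for every $w\in\cE^q_\nu$. Together with Friedrichs' lemma and averaging over $K$, this shows that smooth invariant forms with compact support are dense in $\Dom\db$ and in $\Dom\db\cap\Dom\delta_\nu$, for the graph norms. In particular, $\delta_\nu$ is the Hilbert space adjoint of $\db$.

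Put $X_0=\{f\leq c/2\}$, and choose an open set $U$ with $X_0\subset U\Subset\{f<c\}$. Below, $C$ denotes constants independent of $\nu$.

\begin{lemma}\label{estimates}
For $w\in\Dom\db\cap\Dom\delta_\nu\subset\cE^q_\nu$ one has
\begin{align}
\|w\|_\nu^2&\leq\|\db w\|_\nu^2+\|\delta_\nu w\|_\nu^2+C\|w\|_{L^2(X_0)}^2,\label{outer}\\
\|w\|_{W^{1,2}(U)}&\leq C\bigl(\|w\|_\nu+\|\db w\|_\nu+\|\delta_\nu w\|_\nu\bigr).\label{inner}
\end{align}
\end{lemma}
\begin{proof}
We may assume that $w$ is smooth with compact support. The form $w'=e^{-(q+1)\psi}w$ satisfies
\begin{align*}
|\db w'|&\leq e^{-(q+1)\psi}|\db w|+(q+1)|d\psi|\,|w'|,\\
|\vartheta_{\varphi_\nu}w'|&\leq e^{-(q-1)\psi}|\delta_\nu w|+(3q+1)|d\psi|\,|w'|.
\end{align*}
Apply Proposition \ref{convex} to $w'$. Since $\kappa'\geq0$, we find that $2\|\db w\|_\nu^2+2\|\delta_\nu w\|_\nu^2$ is at least
\[\int_Xe^{-2\psi}\bigl(8\pi f\chi_0'(f)-2\pi d-4(3d+1)^2|d\psi|^2\bigr)|w|^2e^{-2\varphi_\nu-2q\psi}.\]
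Now \eqref{growth} gives \eqref{outer}. The operator $\db\oplus\delta_\nu$ has injective symbol and does not depend on $\nu$ on $\{f<c\}$. Its interior elliptic estimate is \eqref{inner}.
\end{proof}

Define the closed subspace
\[\cN^q:=\{g\in\cE^q_0\mid g=0\text{ on }\{f>c\},\ \delta_0g=0\text{ on }X\}.\]
For every $\nu$ it is a subspace of $\cE^q_\nu$, with the same norm, and it is killed by $\delta_\nu=e^{2\nu\kappa(f)}\delta_0e^{-2\nu\kappa(f)}$. Let $p:\cE^q_\nu\to\cN^q$ be the orthogonal projection. Then $pw$ depends only on the restriction of $w$ to $\{f\leq c\}$, and not on $\nu$. Moreover, $p$ vanishes on the range of $\db$.

\begin{lemma}\label{solve}
For all large $\nu$ the following holds. If $w\in\cE^q_\nu$ satisfies $\db w=0$ and $pw=0$, then there is a $v\in\cE_\nu^{q-1}$ with
\[\db v=w,\qquad\delta_\nu v=0,\qquad\|v\|_\nu\leq C\|w\|_\nu.\]
\end{lemma}
\begin{proof}
Let $V_\nu=\ker\db\cap\ker p\subset\cE^q_\nu$. We claim that $\|w\|_\nu\leq C\|\delta_\nu w\|_\nu$ on $V_\nu\cap\Dom\delta_\nu$, for large $\nu$. If not, there are $\nu_k\to\infty$ and $w_k\in V_{\nu_k}$ with $\|w_k\|_{\nu_k}=1$ and $\|\delta_{\nu_k}w_k\|_{\nu_k}\to0$. By \eqref{inner} and Rellich's lemma, a subsequence converges in $L^2(X_0)$. By \eqref{outer} the limit is not zero.

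Put $g_k=e^{-2\nu_k\kappa(f)}w_k$. Then $\|g_k\|_0\leq1$ and $\|\delta_0g_k\|_0\leq\|\delta_{\nu_k}w_k\|_{\nu_k}$. For $c'>c$, the part of $g_k$ on $\{f\geq c'\}$ has norm at most $e^{-\nu_k\kappa(c')}$ in $\cE_0^q$. So a subsequence converges weakly in $\cE^q_0$ to some $g\in\cN^q$. We have $g\neq0$, because $g_k=w_k$ on $X_0$. But $pw_k=0$ gives
\[0=\la w_k,g\ra_{\nu_k}=\la g_k,g\ra_0\longrightarrow\|g\|_0^2.\]
This contradiction proves the claim.

The closed operator $\db:\cE^{q-1}_\nu\to V_\nu$ thus has an adjoint that is bounded below. So it is surjective, and the solution of least norm satisfies the bound. This solution is orthogonal to $\ker\db$, hence to the range of $\db$, hence it is killed by $\delta_\nu$.
\end{proof}

Let $\cH_\nu=\ker\db\cap\ker\delta_\nu\subset\cE^q_\nu$. By ellipticity it consists of smooth forms.

\begin{lemma}\label{stable}
There is a $\nu_1$ such that $\cH_{\nu_1}$ is finite-dimensional and
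\[p(\ker\db\cap\cE^q_\nu)=p(\cH_{\nu_1})\qquad\text{for all }\nu\geq\nu_1.\]
\end{lemma}
\begin{proof}
By Lemma \ref{estimates}, restriction embeds $\cH_\nu$ in $W^{1,2}(U)$, and $\|w\|_{W^{1,2}(U)}\leq C\|w\|_{L^2(X_0)}$ on the image. The map $W^{1,2}(U)\to L^2(X_0)$ is compact, so $\dim\cH_\nu$ is bounded independently of $\nu$. The kernel of $\db$ is the sum of $\cH_\nu$ and the closure of the range of $\db$. Hence $p(\ker\db\cap\cE^q_\nu)=p(\cH_\nu)$. These spaces increase with $\nu$ and have bounded dimension, so they are eventually constant.
\end{proof}

\subsection{The isomorphism in every degree.}
By Lemma \ref{limit}, restricting forms to neighborhoods of $Z_m$ defines a map
\[R_m:Q^q(S_m)^{\fg_m}\to Q^q(Y_m).\]
For $q=0$ it is the restriction of sections to $Z_m$.

\begin{theorem}\label{fiber}
For any Hamiltonian action of a Lie algebroid, any admissible fiber $S_m$ and any $q\geq0$, the map $R_m$ is an isomorphism of finite-dimensional vector spaces.
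\end{theorem}

\begin{remark}
The proofs in \cite{GS,Sj,Te} use an action of the complexified group. No such action need exist on an incomplete fiber, and we do not use one. A compact fiber with $Z_m=\emptyset$ is allowed; the theorem then says that $Q^q(S_m)^{\fg_m}=0$.
\end{remark}

\begin{proof}
\emph{Injectivity.} Let $w$ be a smooth closed invariant form whose class lies in $\ker R$. Then $w=\db a$ on $\{f<3c\}$ for some $c>0$ and some smooth invariant $a$. Let $\eta$ be an invariant smooth function with support in $\{f<3c\}$ that equals $1$ on $\{f\leq2c\}$. After subtracting $\db(\eta a)$ we may assume that $w=0$ on $\{f\leq c\}$. Choose $\chi_0$ such that $w\in\cE^q_0$. Then $pw=0$, and Lemma \ref{solve} gives $w=\db v$ with $\delta_\nu v=0$. By ellipticity $v$ is smooth.

\emph{Surjectivity.} Let $w$ be a smooth closed invariant $q$-form on $\{f<3c\}$, and take $\eta$ as before. The form $\db(\eta w)$ has compact support in $\{f\geq2c\}$. So it is killed by $p$, and $\|\db(\eta w)\|_\nu\to0$. Lemma \ref{solve}, in degree $q+1$, gives forms $v_\nu$ with $\db v_\nu=\db(\eta w)$ and $\|v_\nu\|_\nu\to0$. The forms
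\[w_\nu:=\eta w-v_\nu\in\cE^q_\nu\]
are closed, their norms $\|w_\nu\|_\nu$ are bounded, and $w_\nu\to w$ in $L^2(\{f\leq c\})$. In particular, the sequence $pw_\nu$ converges.

By Lemma \ref{stable}, $pw_\nu\in p(\cH_{\nu_1})$ for large $\nu$. Applying a fixed linear right inverse of $p:\cH_{\nu_1}\to p(\cH_{\nu_1})$, we obtain a convergent sequence $h_\nu\to h$ in $\cH_{\nu_1}$ with $ph_\nu=pw_\nu$. The norms $\|h_\nu\|_\nu\leq\|h_\nu\|_{\nu_1}$ are bounded. Lemma \ref{solve}, now in degree $q$, gives forms $a_\nu$ with
\[\db a_\nu=w_\nu-h_\nu,\qquad\delta_\nu a_\nu=0,\qquad\|a_\nu\|_\nu\leq C.\]
A subsequence of the $a_\nu$ converges weakly in $L^2(\{f<c\})$ to an invariant form $a$. On $\{f<c\}$ we have $\db a=w-h$ and $\delta_0a=0$, so $a$ is smooth. Thus the class of $w$ is $R[h]$.

Finally, apply the last argument, with one fixed $c$, to closed invariant forms defined on all of $X$. It shows that $\cH_{\nu_1}$ maps onto the image of $R$, which is therefore finite-dimensional.
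\end{proof}

\begin{example}
Let $M$ be a point, and let $L$ be the Bargmann bundle on $X=\CC^N$. Take $\lambda\in\RR^N$ and a subspace $\fg\subset\RR^N$ containing a vector with positive entries. Let $\xi\in\fg$ act by rotations, multiplying the monomial $z^k$ by $2\pi i\la k-\lambda,\xi\ra$. The momentum map $\mu^\xi=\sum\xi_a(\lambda_a-\pi|z_a|^2)$ is proper. It has a zero if the polytope
\[\Pi=\{x\in\RR^N_{\geq0}\mid x-\lambda\perp\fg\}\]
is not empty. Every convex polytope is affinely equivalent to such a $\Pi$, and $Y$ is a toric space over $\Pi$. Since $\CC^N$ is Stein, Theorem \ref{fiber} gives
\[\dim Q^0(Y)=\#(\Pi\cap\ZZ^N),\qquad Q^q(Y)=0\quad(q>0).\]
Here $\Pi$ need be neither rational nor simple. At a regular level $Y$ is a toric quasifold, and the corresponding index is studied in \cite{LLSS}.
\end{example}

\section{Quantization and reduction of families}
From now on all fibers of $J$ are compact. We write $K_m$ for the closure of $H_m$, and $Z_M=\bigcup_mZ_m\subset S$.

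\subsection{A maximum principle.}
We first compare the reductions of one fiber $X$ by different groups. Part (i) of the next lemma goes back to \cite{GS}.

\begin{lemma}\label{max}
Let $K'\subset K$ be closed subgroups of $\Aut(X)$, and let $s$ be a $K'$-invariant holomorphic section.
\begin{itemize}
\item[(i)] If $s\neq0$, then $\nabla s$ and $\mu_{K'}$ vanish at every point where $|s|$ is maximal.
\item[(ii)] If $s$ agrees on $Z(K')$ with a continuous $K$-invariant section $\tau$, then $s$ is $K$-invariant.
\end{itemize}
\end{lemma}
\begin{proof}
(i) At such a point $\partial|s|^2=0$. As $s$ is holomorphic and does not vanish there, $\nabla s=0$ at that point. Then \eqref{kostant} gives $\mu_{K'}=0$.

(ii) Let $\bar s$ be the average of $s$ over $K$, and put $u=s-\bar s$. On the $K$-invariant set $Z(K)\subset Z(K')$ we have $s=\tau$. So $\bar s=\tau$ and $u=0$ on $Z(K)$.

Suppose $u\neq0$, and let $|u|$ be maximal at $x$. By (i), $x\in Z(K')$ and $\nabla u(x)=0$. Let $\eta\in\fk$ correspond to $\mu_K(x)$ under an invariant inner product. By equivariance, $\mu_K$ is constant on the curve $\exp(t\eta)x$, so this curve lies in $Z(K')$. Along it, $u$ equals the $K$-invariant section $\tau-\bar s$. Hence
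\[0=(\pi(\eta)u)(x)=-2\pi i\,|\eta|^2u(x).\]
So $\eta=0$. Then $x\in Z(K)$ and $u(x)=0$, a contradiction.
\end{proof}

\begin{corollary}\label{unique}
Let $\tau$ be a continuous section on $X$, and let $s_1,s_2$ be holomorphic sections. For $a=1,2$, suppose that a closed subgroup $K_a\subset\Aut(X)$ fixes both $\tau$ and $s_a$, and that $s_a=\tau$ on $Z(K_a)$. Then $s_1=s_2$.
\end{corollary}
\begin{proof}
Let $K$ be the stabilizer of $\tau$ in $\Aut(X)$. By Lemma \ref{max}(ii), $s_1-s_2$ is $K$-invariant. It vanishes on $Z(K)$, so it is zero by Lemma \ref{max}(i).
\end{proof}

\subsection{Limits of symmetry groups.}
The groups $K_m$ need not vary continuously with $m$. We show here that their zero levels nevertheless behave well along subsequences. We use two classical results.
\begin{itemize}
\item (Ebin \cite{Eb}.) If Riemannian metrics $g_n$ on a compact manifold converge smoothly to $g$, then for large $n$ there are diffeomorphisms $\phi_n$, converging smoothly to the identity, with $\phi_n\Isom(g_n)\phi_n^{-1}\subset\Isom(g)$.
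\item (Montgomery and Zippin \cite{MoZi}; see also \cite[\S II.5]{Bre}.) If closed subgroups $K_n$ of a compact Lie group converge to $K_\infty$ in the Hausdorff metric, then there are elements $u_n\to1$ with $u_nK_nu_n^{-1}\subset K_\infty$ for large $n$.
\end{itemize}
Let $m_n\to m$. By Ehresmann's theorem we may identify the circle bundles over the fibers near $m$ with one principal bundle $P\to X=S_m$. The connection forms and metrics on $P$ then converge smoothly: $\theta_n\to\theta$ and $g_n\to g$.

\begin{lemma}\label{groups}
Let $K_n\subset\Aut(S_{m_n})$ be closed subgroups. After passing to a subsequence, there is a closed subgroup $K_\infty\subset\Aut(S_m)$ such that
\begin{itemize}
\item[(i)] each element of $K_\infty$ is a uniform limit, on $P$, of elements $k_n\in K_n$;
\item[(ii)] each point of $Z(K_\infty)$ is a limit of points $z_n\in Z(K_n)$.
\end{itemize}
\end{lemma}
\begin{proof}
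Let $T$ be the structure circle of $P$. We are free to transport $(\theta_n,g_n,K_n)$ by $T$-equivariant diffeomorphisms that converge smoothly to the identity.

Take $\phi_n$ as in Ebin's theorem. The subgroups $\phi_nT\phi_n^{-1}$ of $\Isom(g)$ converge to $T$. By the theorem of Montgomery and Zippin we may correct $\phi_n$ so that they lie in $T$. The homomorphisms $t\mapsto\phi_nt\phi_n^{-1}$ of $T$ converge uniformly to the identity, so they equal it for large $n$. Thus $\phi_n$ is $T$-equivariant, and we may assume that $K_n\subset\Aut(S_m)$. A subsequence of the $K_n$ converges in the Hausdorff metric to a closed subgroup $K_\infty$. This proves (i). After a further small conjugation, $K_n\subset K_\infty$.

Now $K_n$ preserves both $\theta$ and $\theta_n$, and we apply Moser's method. For large $n$ the connection forms $\theta^t=\theta+t(\theta_n-\theta)$, $0\leq t\leq1$, have non-degenerate curvature. Define vector fields $V_t$ on $P$ by
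\[\theta^t(V_t)=0,\qquad\iota_{V_t}d\theta^t=\theta-\theta_n.\]
Their time one flow $\Phi_n$ commutes with $T$ and $K_n$, satisfies $\Phi_n^*\theta_n=\theta$, and tends to the identity as $n\to\infty$. Up to a constant factor, a momentum map is the connection form evaluated on the generating vector fields. So $\Phi_n$ carries the zero level of $(K_n,\theta)$ onto that of $(K_n,\theta_n)$. The former contains $Z(K_\infty)$ and the latter is $Z(K_n)$. This proves (ii).
\end{proof}

\subsection{Continuous sections.}
The quantum spaces need not form vector bundles, so we compare their modules of sections. As is customary in singular reduction \cite{ACG}, sections on the quotient are obtained by restricting invariant sections.

\begin{definition}\label{modules}
Let $\Delta^I$ be the $C(M)$-module of continuous sections of $L\to S$ that are invariant and holomorphic on every fiber. A \textbf{reduced section} is a section $\sigma$ of $L$ over $Z_M$ with $\sigma|_{Z_m}\in Q^0(Y_m)$ for all $m$. Let $\Delta^0$ be the module of those reduced sections that extend to a continuous section of $L\to S$ which is $H_m$-invariant on each fiber $S_m$.
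\end{definition}
The extension is not required to be holomorphic, or even differentiable.

\begin{theorem}\label{cont}
For any Hamiltonian action of a Lie algebroid on a family of compact K\"ahler manifolds, restriction to $Z_M$ is an isomorphism of $C(M)$-modules
\[\Delta^I\isoto\Delta^0.\]
It preserves the supremum norm on each fiber.
\end{theorem}
\begin{proof}
Lemma \ref{max}(i) and the inclusion $Z(K_m)\subset Z_m$ give the statement on norms, and hence injectivity.

Let $\sigma\in\Delta^0$, and let $\tau$ be a continuous invariant extension. By Theorem \ref{fiber}, each fiber carries a unique invariant holomorphic section $s_m$ with $s_m=\tau$ on $Z_m$. We must show that $s_{m_n}\to s_m$ uniformly whenever $m_n\to m$.

We have $\sup|s_{m_n}|\leq\sup_{S_{m_n}}|\tau|$, which is bounded. The operators $\db$ on these fibers converge smoothly. So by elliptic estimates every subsequence of $(s_{m_n})$ has a further subsequence that converges uniformly to a holomorphic section $s'$ on $S_m$. It suffices to prove that $s'=s_m$.

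The group $K_{m_n}$ fixes $s_{m_n}$ and $\tau|_{S_{m_n}}$, and these sections agree on $Z(K_{m_n})$. Apply Lemma \ref{groups} to these groups. By (i), $K_\infty$ fixes $s'$ and $\tau|_{S_m}$. By (ii), $s'=\tau$ on $Z(K_\infty)$. On the other hand, $K_m$ fixes $s_m$ and $\tau|_{S_m}$, and $s_m=\tau$ on $Z(K_m)$. Corollary \ref{unique} gives $s'=s_m$.
\end{proof}

\begin{example}\label{sharp}
The invariance of the extension cannot be omitted from Definition \ref{modules}. Let $\cA=\RR\times\RR\to\RR$ have zero anchor, and let $S=\RR\times\CC P^1$ and $L=\mathcal O(1)$. Consider the infinitesimal rotation that kills the section $z_0$ and multiplies $z_1$ by $2\pi i$. Let the generator of $\cA_t$ act by $t$ times this rotation. Then $Z_0=\CC P^1$, and $Z_t=\{[1:0]\}$ for $t\neq0$. The smooth section $z_1$ restricts to a reduced section. The corresponding invariant holomorphic sections are $s_0=z_1$ and $s_t=0$ for $t\neq0$, and this family is not continuous.
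\end{example}

\subsection{Smooth sections.}
One point with discrete stabilizer in each zero level rules out the behavior of Example \ref{sharp}. No extension is needed in that case, and differentiability is preserved too.

\begin{definition}
Let $0\leq r\leq\infty$. A reduced section $\sigma$ is \textbf{weakly $C^r$} if $\sigma\circ\gamma$ is of class $C^r$ for every smooth local section $\gamma$ of $J$ with values in $Z_M$.
\end{definition}
This holds, for instance, if $\sigma$ is locally the restriction of a $C^r$ section of $L$.

\begin{theorem}\label{smooth}
Suppose that each $Z_m$ contains a point where $\fg_m$ acts locally freely. Then restriction is a bijection from the $C^r$ sections in $\Delta^I$ onto the weakly $C^r$ reduced sections.
\end{theorem}
\begin{proof}
Let $\sigma$ be weakly $C^r$, and let $s=(s_{m'})_{m'\in M}$ be its unique invariant holomorphic extension, given by Theorem \ref{fiber}. We must show that $s$ is of class $C^r$ over a neighborhood of a given point $m$. Let $Z_m'\subset Z_m$ be the non-empty open subset where $\fg_m$ acts locally freely.

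We first construct local sections through the points of $Z_m'$. Let $k$ be the rank of $\rho_m$. Near $m$, choose a bundle map $\beta:TM\to\RR^k$ such that $\beta\rho_m$ is surjective. Then $\mathcal B=\ker(\beta\rho)$ is a subbundle of $\cA$ near $m$, with $\mathcal B_m=\fg_m$ and $\mathcal B_{m'}\supset\fg_{m'}$. At $z\in Z'_m$, the section $\tilde\mu|_{\mathcal B}$ of $J^*\mathcal B^*$ vanishes, and its vertical derivative is surjective by \eqref{moment}. The implicit function theorem gives a smooth local section $\gamma$ of $J$ through $z$ on which $\tilde\mu|_{\mathcal B}=0$. It takes values in $Z_M$.

The normal space of the submanifold $Z'_m\subset S_m$ is $j\alpha(\fg_m)$, so $TZ'_m+jTZ'_m=TS_m$ along $Z_m'$. A holomorphic section on $S_m$ that vanishes on $Z'_m$ is therefore zero, whether it is invariant or not. Hence there are points $z_1,\ldots,z_N\in Z'_m$, with $N=\dim H^0(S_m,L)$, such that evaluation at these points is an isomorphism on $H^0(S_m,L)$. Let $\gamma_a$ be a local section through $z_a$ as above.

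Take $\epsilon>0$ below all positive eigenvalues of $\db^*\db$ on sections over $S_m$. For $m'$ near $m$, the eigensections on $S_{m'}$ with eigenvalue below $\epsilon$ span a smooth vector bundle of rank $N$ \cite[\S9.2]{BGV}. Its fibers contain all holomorphic sections. In a smooth frame $e_1,\ldots,e_N$ we can thus write $s_{m'}=\sum_bc_b(m')e_b$. The coefficients satisfy
\[\sum_bc_b(m')\,e_b(\gamma_a(m'))=\sigma(\gamma_a(m')),\qquad a=1,\ldots,N.\]
The matrix of this system is smooth, and it is invertible at $m$. So the $c_b$ are of class $C^r$ near $m$, and so is $s$.
\end{proof}

\begin{remark}
We do not know whether Theorem \ref{cont} remains true, with no further hypothesis, when ``continuous'' is replaced by ``smooth'' in Definition \ref{modules}. We also make no claim about the dependence on $m$ in positive degree or for non-compact fibers.
\end{remark}

\subsection{Lie groupoids and the full quotient.}
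We finish by passing from the isotropy Lie algebras to the groupoid. Let a Lie groupoid $G\rra M$ act in a Hamiltonian fashion, and let $I_G=\bigcup_mG^m_m$ be its isotropy groupoid. The Lie algebroid of $G$ then acts as in Definition \ref{action}.

An arrow $g:m\to m'$ gives an isomorphism $S_m\to S_{m'}$ of prequantized K\"ahler manifolds, which intertwines the actions of $\fg_m$ and $\fg_{m'}$ through $\Ad(g)$. So $G$ acts on the families of vector spaces $Q^q(S_m)^{\fg_m}$ and $Q^q(Y_m)$. We denote the subspaces fixed by $G^m_m$ by $Q^q(S_m)^{G^m_m}$ and $Q^q(G^m_m\backslash Z_m)$. The sections on the quotients $I_G\backslash Z_M$ and $G\backslash Z_M$ are the reduced sections that are invariant under $I_G$ and $G$, respectively.

\begin{corollary}\label{groupoid}
For any Lie groupoid $G$ and any $q\geq0$, restriction gives a $G$-equivariant family of isomorphisms
\[Q^q(S_m)^{G^m_m}\isoto Q^q(G^m_m\backslash Z_m).\]
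The bijections of Theorems \ref{cont} and \ref{smooth} restrict to bijections between the $I_G$-invariant elements, and between the $G$-invariant elements.
\end{corollary}
\begin{proof}
The maps $R_m$ are defined by restriction, so $R_{m'}\circ g=g\circ R_m$ for every arrow $g:m\to m'$. By Theorem \ref{fiber} the same holds for their inverses. Both statements follow.
\end{proof}

\begin{remark}
The first statement holds for all admissible fibers, with the same proof. Under the hypotheses of \cite[\S\S3.2--3.3]{Bos}, each $G^m_m$ is compact and acts freely on $Z_m\neq\emptyset$. By Proposition \ref{regular}, $Q^0(G^m_m\backslash Z_m)$ is then the K\"ahler quantization of the quotient manifold, and Theorem \ref{smooth} applies. This recovers the internal and the full reduction theorems of \cite{Bos}.
\end{remark}

\begin{example}
Let $G=S^1\ltimes\RR^2$ be the groupoid of rotations of the plane, which is not regular. Let it act diagonally on $S=\RR^2\times\CC P^1$, with $L=\mathcal O(2)$ and weights $-1,0,1$ on $H^0(\CC P^1,L)$. Then $Z_0$ is the equator, and $Z_m=\CC P^1$ for $m\neq0$. The set $Z_M$ is not even locally closed in $S$. The reduced quantum spaces have dimension one at the origin and dimension three elsewhere. The hypothesis of Theorem \ref{smooth} holds nevertheless. So every smooth holomorphic section on $G\backslash Z_M$ comes from a unique smooth $S^1$-equivariant map $\RR^2\to H^0(\CC P^1,L)$.
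\end{example}

\end{document}
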